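\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\E}{{\mathbf E\,}}
\newcommand{\ee}{{\mathrm e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Partially orthogonal martingales]{Burkholder functions for partially orthogonal martingales and zeros of confluent Heun functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Burkholder's theorem, $\|W\|_p\le(p^*-1)\|Z\|_p$ when a martingale $W$ is differentially subordinate to a martingale $Z$. For two orthogonal planar martingales and $p\ge2$, Borichev, Janakiraman and Volberg expressed the best constant through a zero of a Legendre function. What is the best constant if orthogonality is weakened, or dropped on one side? We measure the orthogonality of $Z$ and $W$ by independent real parameters $m,n\ge1$, and find the best constant for all $m,n$ and all $0<p<\infty$, together with the exact Bellman function. This settles the two one-sided problems left open by those authors. In particular, the Ba\~nuelos--Janakiraman constant $\sqrt{p(p-1)/2}$ is not sharp for any $p>2$. We also show that the $L^p$ norm of the Ahlfors--Beurling martingale transform equals $(p-2)^2/(p\,\ee^{1-2/p}-2p+2)-2$ for $p>2$.
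\end{abstract}
\maketitle

\section{Introduction}

Let $Z,W$ be continuous martingales on a common filtration, with values in $\R^d$, $d\ge2$, and with non-random initial values. We write $\langle Z,Z\rangle$ for the sum of the quadratic variations of the coordinates of $Z$, and $\|Z\|_p=(\E|Z(t)|^p)^{1/p}$, the time $t$ being arbitrary. We say that $W$ is \emph{subordinate} to $Z$ if $|W(0)|\le|Z(0)|$ and
\begin{equation}\label{sub}
d\langle W,W\rangle\le d\langle Z,Z\rangle .
\end{equation}
In this case $\|W\|_p\le(p^*-1)\|Z\|_p$ for $1<p<\infty$, where $p^*=\max(p,\frac p{p-1})$, and the constant is sharp \cite{Bu1,Bu2,Wa}.

A martingale is \emph{orthogonal}, or conformal, if its coordinates have equal quadratic variations and zero covariations. The motivating example lives on the filtration of the planar Brownian motion $B=B_1+iB_2$. It is the \emph{Ahlfors--Beurling transform} $A\star Z$ of a complex martingale $Z$, obtained by applying the matrix $A=\left[\begin{smallmatrix}-1&i\\ i&1\end{smallmatrix}\right]$ to the stochastic gradient of $Z$. In complex notation,
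\begin{equation}\label{star}
Z=Z(0)+\int(a\,dB+b\,d\bar B),\qquad A\star Z=-2\int a\,d\bar B .
\end{equation}
The martingale $A\star Z$ is orthogonal and subordinate to $2Z$, while $Z$ itself need not be orthogonal.

\subsection{Known estimates}
Our starting point is the main theorem of Borichev, Janakiraman and Volberg \cite{BJV1}.

\begin{theorem}\label{thBJV}
Let $Z,W$ be orthogonal $\R^2$--valued martingales on the planar Brownian filtration, with $W$ subordinate to $Z$. For $p\ge2$ the sharp estimate $\|W\|_p\le\frac{1+z_p}{1-z_p}\|Z\|_p$ holds, where $z_p$ is the largest zero in $(-1,1)$ of the solution of $((1-s^2)y')'+py=0$ that is bounded near $1$.
\end{theorem}

Ba\~nuelos and Os\c{e}kowski \cite{BO} extended this to all $p>0$, to two orthogonal martingales in the same space $\R^d$, and to submartingales modelled on Bessel processes of one common real dimension.

Suppose now that only one of two planar martingales is orthogonal. The best constant was found in \cite{BJV2} for orthogonal $Z$ and $p\ge2$, and for orthogonal $W$ and $1<p\le2$. In the opposite ranges one has the following estimates. The first is due to Ba\~nuelos and Janakiraman \cite{BaJ}, and the second is its counterpart from \cite{BJV1}.

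\begin{theorem}\label{thBaJ}
Let $Z,W$ be $\R^2$--valued, with $W$ subordinate to $Z$. If $W$ is orthogonal and $p\ge2$, then $\|W\|_p\le\sqrt{p(p-1)/2}\,\|Z\|_p$. If $Z$ is orthogonal and $1<p\le2$, then $\|W\|_p\le\sqrt{2/(p(p-1))}\,\|Z\|_p$.
\end{theorem}

In particular, $\|A\star Z\|_p\le\sqrt{2p(p-1)}\,\|Z\|_p$ for $p\ge2$. Whether Theorem~\ref{thBaJ} is sharp is asked in the last section of \cite{BJV1}. See also \cite[Section 4]{BJV2}, \cite[Problem 3]{Ba1} and \cite[Problem 6.7]{Ba2}.

\subsection{Partial orthogonality}
The following scale covers all these martingale problems.

\begin{defi}
For real $m\ge1$, a continuous martingale $Z$ belongs to $\M_m$ if for every unit vector $\xi$,
$$
m\,d\langle Z\cdot\xi,Z\cdot\xi\rangle\le d\langle Z,Z\rangle .
$$
\end{defi}

The classes decrease as $m$ grows. The class $\M_1$ contains all continuous martingales, and in $\R^d$ the class $\M_d$ consists of the orthogonal ones. In the plane, $\M_{1+K^{-2}}$ consists of the $K$--quasiconformal martingales, that is, those for which the ratio of the singular values of the stochastic gradient is at most $K$. A martingale in $\mathbb C^N$ that is a holomorphic function of $B$ belongs to $\M_2$, because the directions $\xi$ and $i\xi$ carry the same variation.

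\section{Left and right parameters. Main theorems}\label{main}

For $p>0$ and $\mu,\nu\ge1$, consider the confluent Heun equation
\begin{multline}\label{Heun}
s(1-s)g''+\bigl[(\mu-1)(1-s)^2-(\nu-1)s^2\bigr]g'\\
+p\bigl[(\mu-1)(1-s)+(\nu-1)s\bigr]g=0 .
\end{multline}
Let $g(s)=\sum g_ks^k$ be its solution given by $g_0=1$, $g_1=-p$ and, for $k\ge1$,
\begin{multline}\label{rec}
(k+1)(k+\mu-1)g_{k+1}\\
=\bigl[k(k-1)+(\mu-1)(2k-p)\bigr]g_k+(\mu-\nu)(p+1-k)g_{k-1}.
\end{multline}
The origin is at worst a regular singular point, so the series converges for $|s|<1$. We shall see that $g$ has a zero in $(0,1)$ if $p+\nu>2$. Denote the smallest one by $\zeta$.

Given $m,n\ge1$ with $p+m>2$, put
$$
C_p(m,n)=\begin{cases}
\sqrt{\dfrac mn}\;\dfrac{1-\zeta}{\zeta}\quad\text{with }(\mu,\nu)=(m,n),& p\ge2,\\[3mm]
\sqrt{\dfrac mn}\;\dfrac{\zeta}{1-\zeta}\quad\text{with }(\mu,\nu)=(n,m),& p<2 .
\end{cases}
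$$

\begin{theorem}\label{thMain}
Let $p>0$, let $Z\in\M_m$, $W\in\M_n$, and let $W$ be subordinate to $Z$. If $p+m>2$, then
$$
\|W\|_p\le C_p(m,n)\,\|Z\|_p .
$$
The constant is sharp in every dimension $d\ge\max(m,n,2)$, already for martingales starting at $0$ and, when $d=2$, on the planar Brownian filtration. If $p+m\le2$, no finite constant works.
\end{theorem}

For $m=n=1$ we have $g=1-ps$ and recover $p^*-1$. For $m=n=2$, equation \eqref{Heun} is the Legendre equation in the variable $1-2s$. Thus Theorem~\ref{thBJV} holds with the same constant in the whole class $\M_2$, in every dimension. More generally, $C_p(m,m)$ is the constant of \cite{BO}. The choice $(\mu,\nu)=(2,1)$ gives the constants of \cite{BJV2}. The choice $(\mu,\nu)=(1,2)$ solves the two open one-sided problems; see Section~\ref{ones}.

The pair $(Z,A\star Z)$ has more structure than subordination and one-sided orthogonality. Its best constant is smaller than $2C_p(1,2)$ in general, and it is elementary.

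\begin{theorem}\label{thStar}
For $1<p<\infty$, the best constant in $\|A\star Z\|_p\le c\|Z\|_p$ is $c=N_{p^*}$, where
$$
N_2=2,\qquad N_p=\frac{(p-2)^2}{p\,\ee^{1-2/p}-2(p-1)}-2,\quad p>2 .
$$
The best constant is the same if one requires $Z(0)=0$.
\end{theorem}

Finally, we determine the Bellman function. Let $p\ne2$, $p+m>2$ and $d\ge\max(m,n,2)$. For $x,y\ge0$ and $T\ge x^p$, put
$$
\B(x,y,T)=\sup\bigl\{\E|W(t)|^p:\ |Z(0)|=x,\ |W(0)|=y,\ \E|Z(t)|^p\le T\bigr\},
$$
the supremum being over all $t$ and all $Z\in\M_m$, $W\in\M_n$ satisfying \eqref{sub}. For $m=n=d=2$ this is the function left undetermined in \cite[Section 11]{BJV1}. With $C=C_p(m,n)$ and $\Phi(x,y)=(x+y)^pg(\frac x{x+y})$, set
\begin{equation}\label{defu}
u(x,y)=\begin{cases}
\Phi(\sqrt m\,x,\sqrt n\,y),& p>2,\ y\ge Cx,\\
-\Phi(\sqrt n\,y,\sqrt m\,x),& p<2,\ y\le Cx,\\
\lambda(y^p-C^px^p)&\text{otherwise},
\end{cases}
\end{equation}
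where $\lambda>0$ is chosen to make $u$ of class $C^1$ across the ray $y=Cx$.

\begin{theorem}\label{thBell}
The value $\B=\B(x,y,T)$ is the unique solution of
\begin{equation}\label{implicit}
u(T^{1/p},\B^{1/p})=u(x,y).
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} Gluing a solution of an ODE to the obstacle at its first zero is the scheme of \cite{BJV1,BJV2}. Oppositely driven Bessel processes stopped on a ray are the extremals in \cite{BO}. For ordinary martingale transforms, a formula of the type \eqref{implicit} is due to Burkholder \cite{Bu1}; see also \cite{VV}. The main new ingredients here are Lemma~\ref{signs} with identity \eqref{identity}, and the explicit solution of a nonlinear Bellman equation in Section~\ref{AB}.

\section{The Bellman function}\label{bell}

For $p=2$ we have $g=(1-s)^2-\frac\nu\mu s^2$ and $C_2(m,n)=1$, and Theorems~\ref{thMain} and \ref{thStar} follow from the It\^o isometry. From now on,
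$$
q:=p-2\ne0 .
$$

\subsection{Controls}
A \emph{control} is a real matrix $e$ made of two blocks $e_1,e_2$ with $d$ rows each, which play the role of the stochastic gradients of $Z$ and $W$. Let $|\cdot|$ be the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. We use two sets of controls. The first is
$$
\A_{m,n}=\{e:\ |e_2|\le|e_1|,\ \ m\|e_1\|^2\le|e_1|^2,\ \ n\|e_2\|^2\le|e_2|^2\}.
$$
Its \emph{admissible pairs} are the pairs $Z\in\M_m$, $W\in\M_n$ satisfying \eqref{sub}. The second set $\A_\star$ consists of the gradients occurring in \eqref{star}, with $a,b\in\mathbb C$. Its admissible pairs are those with $W=W(0)+A\star Z$. In either case, the covariance matrix of an admissible pair has a density of the form $ee^T$ with respect to $d\langle Z,Z\rangle$, with $e$ in the corresponding set.

Let $U(z,w)=u(x,y)$, where $x=|z|$, $y=|w|$, and write $\hat z=z/|z|$. Put $h=e_1^T\hat z$ and $k=e_2^T\hat w$. Then $\operatorname{trace}(e^Td^2U\,e)$ equals
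\begin{multline}\label{L}
\LL u:=|e_1|^2\frac{u_x}x+|e_2|^2\frac{u_y}y\\
+|h|^2\Bigl(u_{xx}-\frac{u_x}x\Bigr)+2(h\cdot k)u_{xy}+|k|^2\Bigl(u_{yy}-\frac{u_y}y\Bigr).
\end{multline}
We consider $\A_{m,n}$ only for $m+q>0$, and $\A_\star$ only for $q>0$. Hence we always have
\begin{equation}\label{pos}
|e_1|^2+q|h|^2\ge0 .
\end{equation}

\subsection{From a sector to the quadrant}
For $c>0$ define the ray $\ell_c=\{y=cx>0\}$ and the sector
$$
\Sigma_c=\{(x,y):\ x,y>0,\ q(y-cx)>0\}.
$$

\begin{defi}
A \emph{Burkholder function} with constant $C$ for $\A=\A_{m,n}$ or $\A=\A_\star$ is a $p$--homogeneous function $u$, smooth on $\overline{\Sigma_C}\setminus\{0\}$ and vanishing on $\ell_C$, such that on $\Sigma_C\cup\ell_C$
$$
u_x<0<u_y,\qquad u_{xy}\le0,\qquad \LL u\le0\ \text{ for all }e\in\A\text{ and all }\hat z,\hat w .
$$
\end{defi}

We always extend such a function to the rest of the closed quadrant by
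$$
v(x,y)=\lambda(y^p-C^px^p),\qquad \lambda=\frac{u_y(1,C)}{pC^{p-1}} .
$$
The extension is continuous, and it is $C^1$ in the open quadrant. It is strictly decreasing in $x$, increases strictly to $+\infty$ in $y$, and has the sign of $y-Cx$.

\begin{theorem}\label{upper}
If $u$ is a Burkholder function, then every admissible pair with $\|Z\|_p<\infty$ satisfies $\|W\|_p<\infty$ and
$$
u(\|Z\|_p,\|W\|_p)\le u(|Z(0)|,|W(0)|).
$$
In particular, $|W(0)|\le C|Z(0)|$ implies $\|W\|_p\le C\|Z\|_p$.
\end{theorem}

\begin{proof}
We first check that $\LL v\le0$ outside $\Sigma_C$. The gradient of $u-v$ vanishes on $\ell_C$. Hence on this ray the Hessian of $u-v$, computed from the side of $\Sigma_C$, annihilates the vector $(x,y)$. Its off-diagonal entry is $u_{xy}$. Therefore
$$
\LL u-\LL v=-\frac{u_{xy}}{xy}\,|yh-xk|^2\ge0\quad\text{on }\ell_C,
$$
and $\LL v\le0$ there. Next,
$$
\LL v=\lambda p\,y^q\Bigl[|e_2|^2+q|k|^2-C^p(x/y)^q\bigl(|e_1|^2+q|h|^2\bigr)\Bigr].
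$$
Outside $\Sigma_C$ we have $(x/y)^q\ge C^{-q}$. By \eqref{pos}, the bracket is then at most its value on $\ell_C$, as required.

The function $U$ is continuous on $\R^{2d}$ and locally $C^{1,1}$ off the set $\{z=0\}\cup\{w=0\}$. This set has codimension $d\ge2$, so almost every line parallel to a coordinate axis misses it. The first derivatives of $U$ are $O(x^{p-1}+y^{p-1})$, and the second ones are $O\bigl((x^{p-1}+y^{p-1})(x^{-1}+y^{-1})\bigr)$. These bounds are locally integrable on $\R^{2d}$, so $U\in W^{2,1}_{\rm loc}$. It follows that the mollifications $U^\varepsilon$ satisfy $\operatorname{trace}(e^Td^2U^\varepsilon e)\le0$ everywhere, for every $e\in\A$.

Let $\tau_j$ be the minimum of $t$ and the exit time of $(Z,W)$ from the ball of radius $j$. As in \cite{Wa}, we apply It\^o's formula to $U^\varepsilon$ and let $\varepsilon\to0$. This gives
$$
\E u(|Z(\tau_j)|,|W(\tau_j)|)\le u(|Z(0)|,|W(0)|).
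$$

The function $f(\xi,\eta)=u(\xi^{1/p},\eta^{1/p})$ is $1$--homogeneous, $C^1$ and piecewise smooth in the open quadrant, and $f_{\xi\eta}\le0$. Its second differential is $-f_{\xi\eta}(\eta\,d\xi-\xi\,d\eta)^2/(\xi\eta)$, so $f$ is convex. By Jensen's inequality,
$$
u(\|Z(\tau_j)\|_p,\|W(\tau_j)\|_p)\le u(|Z(0)|,|W(0)|).
$$
Both norms converge to their values at time $t$. For $p\ge1$ this follows from Fatou's lemma and Jensen's inequality, and for $p<1$ from boundedness in $L^1$. The theorem follows from the properties of $u$ listed before it.
\end{proof}

\section{Differential inequalities in one dimension}\label{ode}

In this section we show that \eqref{defu} is a Burkholder function for $\A_{m,n}$.

\subsection{Two Sturm--Liouville equations}
Put $D=\partial_x-\partial_y$ and
$$
L=D^2+\frac{\mu-1}x\,\partial_x+\frac{\nu-1}y\,\partial_y .
$$
We restrict homogeneous functions to the segment $(x,y)=(s,1-s)$, where $D$ becomes $d/ds$. If $f$ is homogeneous of degree $r$, then on the segment $f_x=rf+yf'$, $f_y=rf-xf'$, and $Lf=(\rho f')'/\rho+rVf$, where
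$$
\rho=x^{\mu-1}y^{\nu-1}\ee^{(\nu-\mu)x},\qquad V=\frac{\mu-1}x+\frac{\nu-1}y\ge0 .
$$
Thus \eqref{Heun} says that $L\Phi=0$, or
\begin{equation}\label{SL1}
(\rho g')'=-p\rho Vg .
\end{equation}

Introduce the $q$--homogeneous functions $P=\Phi_x/x$, $R=\Phi_y/y$ and
\begin{equation}\label{ab}
\alpha=xDP=\Phi_{xx}-P-\Phi_{xy},\qquad \beta=-yDR=\Phi_{yy}-R-\Phi_{xy}.
\end{equation}
They are analytic for $0\le s<1$, because $g'(0)=-p$ makes $\Phi_x$ vanish at $s=0$. The equation $L\Phi=0$ takes the form
\begin{equation}\label{sum}
\mu P+\nu R+\alpha+\beta=0 .
\end{equation}
Since $\Phi_{xy}=xP_y=yR_x$ and $g'=xP-yR$, on the segment we have
\begin{equation}\label{mixed}
\Phi_{xy}=x(qP-\alpha)=y(qR-\beta),\qquad y\beta=x\alpha-qg' .
\end{equation}
Differentiating $L\Phi=0$ in $x$ gives $xLP+2DP=0$. On the segment this is a second equation of the same type as \eqref{SL1}:
\begin{equation}\label{SL2}
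(x\rho\alpha)'=(x^2\rho P')'=-q\,x^2\rho VP .
\end{equation}

\begin{lemma}\label{signs}
If $\nu+q>0$, then $g$ has a zero in $(0,1)$. On $(0,\zeta]$,
$$
P<0<R,\qquad q\alpha\ge0,\qquad q\beta>0,\qquad q\Phi_{xy}<0 .
$$
Moreover, $q\bigl(\mu(1-\zeta)^2/\zeta^2-\nu-q\bigr)>0$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $s\in[0,1)$ such that $g>0$ on $[0,s)$. By \eqref{SL1}, $\rho g'$ does not increase on $I$. Since $g'<0$ near $0$, we get $g'<0$ on $I$, and so $yR=pg-xg'>0$ on $I$.

At $s=0$ we have $R=p$, $\alpha=0$ and $\beta=qp$. Hence $P(0)=-p(\nu+q)/\mu<0$ by \eqref{sum}. Suppose that $s\in I$, $s>0$, and $P<0$ on $[0,s)$. Integrating \eqref{SL2} from $0$ gives $q\alpha\ge0$ on $[0,s]$. Then \eqref{mixed} gives $q\beta>0$ on $[0,s]$. Consequently:
\begin{itemize}
\item if $q<0$, then $P'\le0$ on $[0,s]$, and $P(s)\le P(0)<0$;
\item if $q>0$, then $\mu P(s)<-\nu R(s)<0$ by \eqref{sum}.
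\end{itemize}
Thus $P$ cannot have a first zero in $I$, and all these inequalities hold throughout $I$. Also, $q\Phi_{xy}=x(q^2P-q\alpha)<0$ on $I\setminus\{0\}$.

Suppose that $g>0$ on $[0,1)$. If $q<0$, then $yg'=xP-pg\le xP(0)$, which forces $g\to-\infty$ as $s\to1$. If $q>0$, then $pg=x^2P+y^2R\le R(y^2-\nu x^2/\mu)$, which is negative near $s=1$. Both are impossible, so $\zeta$ exists and $I=[0,\zeta]$.

By \eqref{sum} and \eqref{mixed}, $\mu P+(\nu+q)R=-\alpha+\Phi_{xy}/y$, and this has the sign of $-q$. At $\zeta$ we have $P=-Ry^2/x^2$, which gives the last assertion.
\end{proof}

In terms of the constants, the last assertion reads
\begin{equation}\label{lower}
C_p(m,n)^2>\frac{n+q}n\quad(p>2),\qquad C_p(m,n)^2>\frac m{m+q}\quad(p<2).
\end{equation}
In particular, $C_p(m,n)>1$.

\subsection{Verification for all controls}
Let $u$ be given by \eqref{defu}. The set $\Sigma_C\cup\ell_C$ corresponds to $0<s\le\zeta$. Hence $u=0$ on $\ell_C$, and Lemma~\ref{signs} gives $u_x<0<u_y$ and $u_{xy}<0$ on $\Sigma_C\cup\ell_C$.

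Take a nonzero $e\in\A_{m,n}$ and normalize it by $|e_1|=1$. Put
$$
(\mathbf a,\mathbf b)=(\sqrt m\,h,\sqrt n\,k)\ \text{ if }p>2,\qquad
(\mathbf a,\mathbf b)=(\sqrt n\,k,\sqrt m\,h)\ \text{ if }p<2 .
$$
Then $|\mathbf a|,|\mathbf b|\le1$. By \eqref{L} and \eqref{ab},
\begin{multline*}
\LL u+(1-|e_2|^2)\frac{u_y}y\\
=\operatorname{sgn}(q)\bigl[\mu P+\nu R+|\mathbf a|^2\alpha+|\mathbf b|^2\beta+|\mathbf a+\mathbf b|^2\Phi_{xy}\bigr],
\end{multline*}
where the right side is evaluated at the argument of $\Phi$ in \eqref{defu}. Using \eqref{sum} and Lemma~\ref{signs}, we arrive at
\begin{multline}\label{identity}
\LL u=-(1-|e_2|^2)\frac{u_y}y-(1-|\mathbf a|^2)|\alpha|\\
-(1-|\mathbf b|^2)|\beta|-|\mathbf a+\mathbf b|^2|\Phi_{xy}| .
\end{multline}
Each of the four terms is nonpositive, so $u$ is a Burkholder function. Theorem~\ref{upper} and \eqref{lower} now give the inequality in Theorem~\ref{thMain}.

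\section{The Ahlfors--Beurling transform. The case $p>2$}\label{AB}

Here we construct a Burkholder function with constant $N_p$ for $\A_\star$. For $0\le s\le1$ put
$$
\kappa=1-\frac2p,\qquad \theta(s)=\frac{\ee^{\kappa s}-1-\kappa s}{p\kappa^2},\qquad F=s-2\theta,\qquad H=s\theta'-\theta .
$$
These functions satisfy
\begin{equation}\label{theta}
\begin{gathered}
p\theta'=s+q\theta=F+p\theta,\\
\theta(1+q\theta')=p\theta'^2-H,\qquad \theta-F\theta'=2\theta\theta'-H .
\end{gathered}
\end{equation}
For $0<s\le1$ we have $0<2\theta'\le(1-\kappa)\ee^\kappa s<s$. Hence $F>0$. Also $H>\theta'^2$, because $(H-\theta'^2)'=\theta''(s-2\theta')>0$.

The function $r=\theta/F$ is analytic on $[0,1]$, with $r(0)=0$, $r'(0)=1/(2p)$, $r'=H/F^2>0$, and $1/r(1)=1/\theta(1)-2=N_p$. We can therefore define a $p$--homogeneous function, smooth on $\overline{\Sigma_{N_p}}\setminus\{0\}$, by
$$
u(r(s),1)=(1-s)G(s),\qquad G(s)=\exp\Bigl(s+p\int_0^sr(\sigma)\,d\sigma\Bigr).
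$$
It vanishes on $\ell_{N_p}$.

\begin{lemma}\label{square}
For $0<s\le1$ we have $u_x,u_{xx},u_{xy}<0<u_y$. For all real $\eta$,
\begin{multline}\label{Q}
\eta^2u_{xx}+(1-\eta)^2\frac{u_x}x-2\eta u_{xy}+u_{yy}+\frac{u_y}y\\
=\Bigl(u_{xx}+\frac{u_x}x\Bigr)(\eta-\eta_0(s))^2 ,
\end{multline}
where $\eta_0$ is analytic on $[0,1]$, $\eta_0<1$, and $\eta_0(0)=1/2$.
\end{lemma}

\begin{proof}
We compute at $(x,y)=(r(s),1)$, where $\partial_x=(F^2/H)\,d/ds$ and $G'=pG\theta'/F$. Derivatives in $y$ are obtained from Euler's identity. Using \eqref{theta}, we get
\begin{align*}
u_x&=-pGF,& u_y&=pu-ru_x=pG(1-s+\theta),\\
u_{xx}&=-pGF^2\,\frac{1+q\theta'}H,& u_{xy}&=(p-1)u_x-ru_{xx}=-p^2GF\,\frac{H-\theta'^2}H .
\end{align*}
This gives the signs. Put $\Gamma=p^2G/(H\theta)$. Since $u_{yy}+u_y=pu_y-ru_{xy}$, another use of \eqref{theta} yields
\begin{align*}
u_{xx}+u_x/x&=-\Gamma(F\theta')^2,\\
u_{xy}+u_x/x&=-\Gamma F\theta'(H-\theta\theta'),\\
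u_{yy}+u_y/y+u_x/x&=\Gamma\bigl[H(\theta-F\theta')-\theta^2\theta'^2\bigr]=-\Gamma(H-\theta\theta')^2 .
\end{align*}
These three expressions are the coefficients of $\eta^2$, $-2\eta$ and $1$ on the left of \eqref{Q}. So \eqref{Q} holds with
$$
\eta_0=\frac{H-\theta\theta'}{F\theta'}=1-\frac{\theta(1-\theta')}{F\theta'}<1 .
$$
The behavior at $0$ follows from $\theta(s)\sim s^2/(2p)$.
\end{proof}

Now take a control in $\A_\star$. The complex gradient of $Z$ in \eqref{star} is $(a+b,\,i(a-b))$. Its product with $\bar z/|z|$ has the form $h+ih'$ with $h'\in\R^2$, and $|e_1|^2=|h|^2+|h'|^2$. Furthermore, $|e_2|^2=2|k|^2$ and
$$
|k|=2|a|=|(h_1-ih_2)+i(h'_1-ih'_2)|\le|h|+|h'| .
$$
If $k=0$, then $\LL u=|h|^2u_{xx}+|h'|^2u_x/x\le0$. Otherwise normalize $|k|=1$ and put $\eta=|h|$. Then
$$
\LL u\le\eta^2u_{xx}+(1-\eta)_+^2\frac{u_x}x-2\eta u_{xy}+u_{yy}+\frac{u_y}y .
$$
The right side is a concave function of $\eta\in\R$. By \eqref{Q}, it has a local maximum equal to $0$ at $\eta_0<1$. Hence $\LL u\le0$, and $u$ is a Burkholder function. Theorem~\ref{upper} gives $\|A\star Z\|_p\le N_p\|Z\|_p$ for $p>2$.

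\section{Sharpness}\label{sharp}

We treat $\A_{m,n}$, with $d\ge\max(m,n,2)$, and $\A_\star$ together. Let $u$ and $C$ be the corresponding Burkholder function and constant. When $d=2$, all processes below are adapted to one planar Brownian motion.

\subsection{Almost extremal pairs}

\begin{lemma}\label{extremal}
Let $c>0$ and $q(c-C)>0$. Suppose that the initial values, possibly random, are such that $(|Z(0)|,|W(0)|)$ lies in a fixed compact subset of $\Sigma_c$. Then they can be continued to an admissible pair, stopped at a finite time $\tau$, such that $\sup_t(|Z(t)|+|W(t)|)\in L^p$, $|W(\tau)|=c|Z(\tau)|$, and $\E|Z(\tau)|^p$ is as close as we wish to
$$
\E u(|Z(0)|,|W(0)|)\big/u(1,c).
$$
\end{lemma}

\begin{proof}
One side of $\Sigma_c$ is a coordinate half-axis, which we call the axis. Call \emph{small} the martingale that vanishes there ($Z$ if $p>2$, and $W$ if $p<2$), and call the other one \emph{large}. Let $S_\delta\subset\Sigma_c$ be the sector of small opening $\delta$ adjacent to the axis. We use a control with $\LL u=0$, modified in $S_{2\delta}$ to keep the small martingale away from $0$.

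\emph{The set $\A_{m,n}$.} Choose smooth $0$--homogeneous functions $\varphi_1,\varphi_2$ of $(x,y)$ with
$$
d^{-1/2}\le\cos\varphi_1\le m^{-1/2},\qquad d^{-1/2}\le\cos\varphi_2\le n^{-1/2}.
$$
The first belongs to $Z$ and the second to $W$. Let both cosines equal their upper bounds, except that the cosine of the small martingale is lowered inside $S_{2\delta}$ so as to equal $d^{-1/2}$ in $S_\delta$. Take independent Brownian motions $B_1$ in $\R$ and $B'$ in $\R^d$, and consider the system
\begin{align*}
dZ&=\cos\varphi_1\,\hat Z\,dB_1+\frac{\sin\varphi_1}{\sqrt{d-1}}\,(I-\hat Z\hat Z^T)\,dB',\\
dW&=-\cos\varphi_2\,\hat W\,dB_1+\frac{\sin\varphi_2}{\sqrt{d-1}}\,(I-\hat W\hat W^T)\,dB' .
\end{align*}
For $d=2$, replace the two projections of $dB'$ by $i\hat Z\,dB_2$ and $i\hat W\,dB_2$. We have $|e_j|=1$ and $\|e_j\|=\cos\varphi_j$, so $e\in\A_{m,n}$. In \eqref{identity} we have $|\mathbf b|=1$ everywhere, and $\mathbf a=-\mathbf b$ outside $S_{2\delta}$. Since $\alpha$ and $\Phi_{xy}$ vanish at $s=0$, we obtain
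\begin{equation}\label{error}
\LL u=O(\delta)\,(x+y)^q\quad\text{in }\Sigma_c .
\end{equation}

\emph{The set $\A_\star$.} Choose a smooth $0$--homogeneous function $\eta$ lying between $1/2$ and $\eta_0$, equal to $1/2$ in $S_\delta$ and to $\eta_0$ outside $S_{2\delta}$. Let $\omega$ be a branch of $(\hat W/\hat Z)^{1/2}$, continuous along the path, and consider
$$
dZ=\tfrac12\hat Z\omega\,dB+(\eta-\tfrac12)\hat Z\bar\omega\,d\bar B,\qquad dW=-\hat Z\omega\,d\bar B .
$$
This pair is admissible by \eqref{star}. In terms of the Brownian motion $\tilde B=\int\omega\,dB$,
$$
dZ=\hat Z\bigl(\eta\,d\tilde B_1+i(1-\eta)\,d\tilde B_2\bigr),\qquad dW=-\hat W(d\tilde B_1-i\,d\tilde B_2).
$$
Hence $\LL u$ is the left side of \eqref{Q}. As $u_x$ vanishes on the axis, $u_{xx}+u_x/x=O((x+y)^q)$, and \eqref{error} holds again.

In both systems the coefficients are bounded and smooth over $\Sigma_c$ (in the second, as functions of the moduli and of continuous arguments of $Z$ and $W$). So a strong solution exists up to the exit time $\tau$ of $(|Z|,|W|)$ from $\Sigma_c$. We stop it at $\tau$ and obtain martingales. While the pair is in $S_\delta$, the small martingale is a constant multiple of a Brownian motion in $\R^d$, which does not hit $0$. Applying this from every rational time, we see that almost surely the pair does not exit at a point of the axis other than the origin. Thus $|W(\tau)|=c|Z(\tau)|$ on $\{\tau<\infty\}$.

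Let $\psi$ be the $p$-th power of the modulus of the large martingale, so that $\psi=y^p$ or $\psi=x^p$. On $\overline{\Sigma_c}$ the functions $\psi$, $|u|$ and $(x+y)^p$ are comparable, and $u$ has constant sign. We have $\LL\psi=p(1+q/\nu)\psi^{q/p}$ for the first system and $\LL\psi=p^2\psi^{q/p}$ for the second. Since $\nu+q>0$, \eqref{error} gives $|\LL u|\le O(\delta)\LL\psi$.

Write $U_t$ and $\psi_t$ for the values of $u$ and $\psi$ along the process. Let $\tau_j\uparrow\tau$ be bounded stopping times before which the moduli stay in compact subsets of $\Sigma_c$. By It\^o's formula,
$$
|\E U_{\tau_j}-\E U_0|\le O(\delta)\,\E\psi_{\tau_j}\le O(\delta)\,|\E U_{\tau_j}| .
$$
So for small $\delta$ we have $\E U_{\tau_j}=(1+O(\delta))\E U_0$ uniformly in $j$, and $\E\psi_{\tau_j}$ is bounded.

For $p_0<p$ close to $p$ we still have $\LL(\psi^{p_0/p})\ge0$. Doob's inequality for the submartingales $\psi^{p_0/p}_{t\wedge\tau_j}$ then gives $\E\sup_t\psi_t<\infty$. In particular, the paths of $Z$ are bounded, and so $\langle Z,Z\rangle(\infty)<\infty$ almost surely. Before $\tau$ we have $d\langle Z,Z\rangle\ge dt/2$, so $\tau<\infty$. By dominated convergence,
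$$
u(1,c)\,\E|Z(\tau)|^p=\E U_\tau=(1+O(\delta))\,\E U_0 .
$$
It remains to take $\delta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thBell}}
Define $\B$ for $\A_\star$ in the same way as for $\A_{m,n}$. We prove \eqref{implicit} for both. By the monotonicity of $u$, the equation $u(T^{1/p},Y)=u(x,y)$ has a unique solution $Y(T)$. It is continuous and strictly increasing in $T\ge x^p$, and $Y(x^p)=y$. Theorem~\ref{upper} gives $\B\le Y(T)^p$. For $T=x^p$, constant martingales give equality.

Let $x^p<T'<T$. It is enough to find admissible pairs, each dominated in $L^p$, whose terminal $p$-th moments tend to $T'$ and $Y(T')^p$. Indeed, we may then pass to a large finite time and let $T'\to T$. We use two auxiliary admissible motions:
\begin{itemize}
\item the \emph{joint motion}: $Z$ and $W$ have the same Brownian increments (for $\A_\star$, $dZ=dB$ and $dW=-2\,d\bar B$);
\item the \emph{single motion}: $Z$ is Brownian and $W$ is constant (for $\A_\star$, $dZ=d\bar B$).
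\end{itemize}

\emph{Case 1: $q(y-Cx)>0$.} Put $c=Y(T')/T'^{1/p}$, so that $T'u(1,c)=u(x,y)$. Since $T'>x^p$, the number $c$ lies strictly between $C$ and $y/x\in[0,\infty]$. If $xy>0$, then $(x,y)\in\Sigma_c$, and Lemma~\ref{extremal} gives the required pairs. If $(x,y)$ is on the axis, first run the joint motion until $|Z-Z(0)|=\varepsilon$. For small $\varepsilon$ this brings the moduli into a compact subset of $\Sigma_c$ close to $(x,y)$. Then apply the lemma, and let $\varepsilon\to0$.

\emph{Case 2: $q(y-Cx)\le0$.} Here $u=v$ at both $(x,y)$ and $(T'^{1/p},Y(T'))$, so $Y(T')^p=y^p+C^p(T'-x^p)$. Run the joint motion for one unit of time and the single motion for another. The resulting vector $(Z,W)$ is a nondegenerate Gaussian. So with positive probability its moduli lie in a fixed closed disc contained in $\Sigma_C$. On this event continue by Lemma~\ref{extremal} with $c$ close to $C$, and otherwise stop. As $c\to C$ we have $u(1,c)\to0$. Hence the terminal moments $T_1=\E|Z|^p$ and $T_2=\E|W|^p$ satisfy
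$$
T_1\to\infty,\qquad T_2/T_1\to C^p .
$$
Now keep the pair constant for an initial unit of time. Then launch the construction just described only on an event of probability $(T'-x^p)/(T_1-x^p)$, determined by the Brownian motion during that unit. The new terminal moments are $T'$ and
$$
y^p+\frac{T'-x^p}{T_1-x^p}\,(T_2-y^p)\longrightarrow Y(T')^p .
$$
This proves Theorem~\ref{thBell}.\qed

\subsection{End of the proofs of Theorems~\ref{thMain} and \ref{thStar}}
We have shown that $\B(0,0,T)=C^pT$. So $C_p(m,n)$ is sharp, and so is $N_p$ for $p>2$.

Let $p+m\le2$. For $2-p<m'\le2$ we have $\M_{m'}\subset\M_m$, so any valid constant is at least $C_p(m',n)$. By \eqref{lower}, this tends to infinity as $m'\to2-p$. Theorem~\ref{thMain} is proved.

It remains to treat $A\star$ for $1<p<2$. Put $p'=p/(p-1)$, and identify martingales with their terminal values. The transform is bounded on $L^p$ and $L^{p'}$ by Burkholder's theorem. Since $A^T=A$, we have
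$$
\E[(A\star Z)f]=\E[Z(A\star f)],\qquad Z\in L^{p'},\ f\in L^p .
$$
Hence its norm on $L^p$ is $N_{p'}$.

To see that functions of mean zero suffice, use Case 2 with $x=y=0$. For every $\varepsilon>0$ it gives $Z\ne0$ such that $W=A\star Z$ vanishes off an event of probability less than $\varepsilon$, and $\|W\|_{p'}\ge(N_{p'}-\varepsilon)\|Z\|_{p'}$. For $f=|W|^{p'-2}\overline W$, the duality relation and H\"older's inequality give
$$
\|A\star(f-\E f)\|_p\ge(N_{p'}-\varepsilon)\|f\|_p,\qquad \|f-\E f\|_p\le(1+\varepsilon^{1/p'})\|f\|_p .
$$
Theorem~\ref{thStar} is proved.\qed

\section{Asymptotics of the constants}

Let $j_\gamma$ be the first positive zero of the Bessel function $J_\gamma$. For fixed $m,n$ and $p\to\infty$,
\begin{align}
C_p(m,n)&=\Bigl(\sqrt{\frac mn}\;\frac{4(m-1)}{j_{m-2}^2}+o(1)\Bigr)p,\qquad m>1,\label{as1}\\
C_p(1,n)&=\frac1{\sqrt n}\Bigl(p-1+\frac{n-1}3\Bigr)+O(1/p).\label{as2}
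\end{align}

Indeed, write $g(t/p)=\sum\gamma_kt^k$, where $(\mu,\nu)=(m,n)$. By \eqref{rec},
$$
|\gamma_{k+1}|\le{\rm const}\cdot\Bigl(\frac1p+\frac{m-1}{k^2}\Bigr)\max(|\gamma_k|,|\gamma_{k-1}|).
$$
So we may pass to the limit term by term, uniformly on compact subsets of $\mathbb C$. For $m>1$ the limit is ${}_0F_1(;m-1;-(m-1)t)$, a constant multiple of $t^{1-m/2}J_{m-2}(2\sqrt{(m-1)t})$. Its positive zeros are simple, and Hurwitz's theorem gives $p\zeta\to j_{m-2}^2/(4(m-1))$. This is \eqref{as1}. For $m=1$, the same bound and \eqref{rec} give
$$
g(t/p)=1-t-\frac{n-1}p\Bigl(\frac{t^2}2-\frac{t^3}6\Bigr)+O(p^{-2}),\qquad 0\le t\le2 .
$$
Thus $p\zeta=1-\frac{n-1}{3p}+O(p^{-2})$, which is \eqref{as2}.

The formula in Theorem~\ref{thStar} gives
$$
\lim_{p\to\infty}\frac{N_p}p=\frac1{\ee-2}=1.3922\ldots
$$
This matches the asymptotic bound $1.3922\,p$ obtained in \cite{BJV2} for the Ahlfors--Beurling singular integral. That bound therefore cannot be improved through the norm of $A\star$. The norm of the singular integral itself has recently been shown, by a different method, to be $p^*-1$ \cite{Iw}.

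\section{One-sided orthogonality. Answers}\label{ones}

We return to the two questions of \cite{BJV1}. Both correspond to $(\mu,\nu)=(1,2)$, where \eqref{Heun} becomes
$$
(1-s)g''-sg'+pg=0,\qquad g(0)=1,\quad g'(0)=-p .
$$
This is the Laguerre equation in the variable $1-s$. In \cite{BJV2} the relevant solution is the one bounded at the singular point, whereas here it is fixed by Cauchy data at a regular point. Let $\sigma_p$ be its first zero in $(0,1)$.

\begin{cor}
Let $Z,W$ be $\R^2$--valued, with $W$ subordinate to $Z$. The following estimates are sharp:
\begin{align*}
\|W\|_p&\le\frac1{\sqrt2}\,\frac{1-\sigma_p}{\sigma_p}\,\|Z\|_p&&\text{if $W$ is orthogonal and }p\ge2,\\
\|W\|_p&\le\sqrt2\,\frac{\sigma_p}{1-\sigma_p}\,\|Z\|_p&&\text{if $Z$ is orthogonal and }0<p\le2 .
\end{align*}
For every $p>1$, $p\ne2$, the constant is strictly smaller than the corresponding constant in Theorem~\ref{thBaJ}.
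\end{cor}

\begin{proof}
The constants are $C_p(1,2)$ and $C_p(2,1)$, so only the last assertion needs a proof. Put $c_0=\sqrt{p(p-1)}$ and $s_0=1/(1+c_0)$. We must show that $q(\sigma_p-s_0)>0$.

In the notation of Section~\ref{ode}, $g''=-R$. By \eqref{mixed} and Lemma~\ref{signs}, $(y^{-q}R)'=y^{-q-2}\Phi_{xy}$ has the sign of $-q$. Since $R(0)=p$, we get $q(R-py^q)<0$ on $(0,\sigma_p]$. The decreasing function
$$
\tilde g(s)=\frac{p(1-ps)-(1-s)^p}{p-1}
$$
has the same Cauchy data as $g$, and $\tilde g''=-py^q$. Therefore $q(g-\tilde g)>0$ on $(0,\sigma_p]$, and so $q\tilde g(\sigma_p)<0$. On the other hand,
$$
(p-1)\tilde g(s_0)=(1-s_0)\Bigl[\Bigl(1+\frac{p-1}{c_0}\Bigr)^{-1}-\Bigl(1+\frac1{c_0}\Bigr)^{-(p-1)}\Bigr],
$$
and $q\tilde g(s_0)>0$ by Bernoulli's inequality. Hence $q(\sigma_p-s_0)>0$.
\end{proof}

By \eqref{as2}, the first constant is $(p-\frac23)/\sqrt2+O(1/p)$, against $(p-\frac12)/\sqrt2+O(1/p)$ in Theorem~\ref{thBaJ}. The second constant is finite at $p=1$, where the bound of Theorem~\ref{thBaJ} blows up.

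\end{document}
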